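\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mthm}{Main Theorem}
\newtheorem*{conj}{Birkhoff Conjecture}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\dt}{\delta}
\newcommand{\bfn}{\mathbf n}
\newcommand{\ex}{\mathrm e}

\begin{document}

\title[Nearly circular integrable billiards]{Nearly circular
rationally integrable billiards are ellipses: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avila, De Simoi and Kaloshin proved that a rationally integrable
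billiard table close to an ellipse of small eccentricity is an ellipse.
We give a short and elementary proof, based on the concavity of the
action, which requires $6$ derivatives instead of $39$.
\end{abstract}

\maketitle

\section{Introduction}

A billiard trajectory in a strictly convex planar domain $\Om$, the
\emph{table}, is a polygonal line with vertices on $\partial\Om$ whose
consecutive sides make equal angles with the boundary. A curve inside
$\Om$ is a \emph{caustic} if tangency to it is preserved by reflection.
The smooth convex caustics of an ellipse, namely the confocal ellipses,
fill an open set. A table with this property is called
\emph{integrable}.

\begin{conj}[see \cite{Po}]
Ellipses are the only integrable tables.
\end{conj}

Bialy \cite{Bi} showed that only the disk has its whole phase space
foliated by non-contractible invariant curves. Bialy and Mironov
\cite{BM2} showed that a centrally symmetric table is an ellipse if such
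a foliation extends from the boundary to a curve of $4$-periodic points.
A recent preprint \cite{OA} announces the same conclusion, without
symmetry, for smooth tables in which a neighborhood of the boundary is
continuously foliated by caustics.

Avila, De Simoi and Kaloshin \cite{ADK} started a perturbative theory in
which no foliation is assumed. They require only one caustic of periodic
orbits for each rotation number $1/q$, $q\ge3$, and prove that this
characterizes ellipses near any ellipse of small eccentricity. Kaloshin
and Sorrentino \cite{KS} extended the result to all eccentricities. Other
sets of rotation numbers are treated in \cite{HKS,Ko,Hu}, and the scheme
of \cite{ADK} has been carried over to other twist maps in \cite{Ts,FT}.

The theorem of \cite{ADK} also plays a role in inverse spectral theory:
Hezari and Zelditch \cite{HZ} use it to show that an ellipse of small
eccentricity is determined by its Laplace spectrum.

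Here we give a short proof of this theorem. Besides calculus and
Parseval's identity, it uses only two classical theorems of Birkhoff,
which are recalled below.

\section{The main result}\label{s:result}

We identify the plane with $\mathbb C$ and consider tables whose boundary
is $C^6$ and has positive curvature. Let $\gamma(t)$ be the point of
$\partial\Om$ with outer normal $\ex^{it}$. Suppose that a chord leaves
$\gamma(\psi)$ at an angle $\dt\in(0,\pi)$ with the counter-clockwise
tangent, and that its reflection leaves $\gamma(\psi^+)$ at an angle
$\dt^+$. The \emph{billiard map} is $(\psi,\dt)\mapsto(\psi^+,\dt^+)$. We
lift it to $\R\times(0,\pi)$ so that
\begin{equation}\label{e:lift}
\psi+\dt=\psi^+-\dt^+ .
\end{equation}
If $\ph$ denotes this common value, the chord has direction
$i\ex^{i\ph}$. An orbit $(\psi_k,\dt_k)$ is periodic of rotation number
$1/q$ if $(\psi_q,\dt_q)=(\psi_0+2\pi,\dt_0)$.

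The two theorems of Birkhoff are the following (see \cite{Ta,Si}). First,
every table has a periodic orbit of rotation number $1/q$ for each
$q\ge3$. Second, every non-contractible invariant curve is the graph of a
Lipschitz function $\dt(\psi)$. The latter applies to the curve formed by
the chords that are positively tangent to a smooth convex caustic.

\begin{definition}
A \emph{$q$-curve} is a non-contractible invariant curve made of periodic
points of rotation number $1/q$. Following \cite{ADK}, a table is
\emph{rationally integrable} if for every $q\ge3$ it has a smooth convex
caustic whose invariant curve is a $q$-curve.
\end{definition}

Let $\cE_e$ be an ellipse of eccentricity $e$ and unit perimeter. Given a
function $\bfn$ of the arc length on $\cE_e$, we write $\cE_e+\bfn$ for
the curve obtained by moving each point a distance $\bfn$ along the outer
normal.

\begin{mthm}
There are $e_0,\eps_0>0$ with the following property. If $0\le e\le e_0$,
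$\|\bfn\|_{C^6}\le\eps_0$, and $\cE_e+\bfn$ bounds a rationally
integrable table, then $\cE_e+\bfn$ is an ellipse.
\end{mthm}

\begin{remark}
The Main Theorem of \cite{ADK} is this statement with $C^{39}$ in place
of $C^6$. Its variant \cite[Theorem 25]{ADK}, in which $\bfn$ is bounded
in $C^{39}$ and small only in $C^1$, is recovered in
Theorem~\ref{t:main}. The threshold $e_0$ is evaluated neither there nor
here, and we make no numerical comparison of the two thresholds.
\end{remark}

\section{Strategy of the proof and outline of the paper}

We describe a table by its support function
$h(t)=\langle\gamma(t),\ex^{it}\rangle$. Consider first a perturbation
$h=1+u$ of the unit circle. All orbits on a $q$-curve have the same
perimeter. To first order in $u$, this says that
$\sum_{k=1}^q u(\tau+2\pi k/q)$ does not depend on $\tau$, so that the
$q$-th Fourier coefficient of $u$ vanishes (see Ram\'irez-Ros \cite{RR}).
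If this holds for all $q\ge3$, only five real coefficients remain, and
they account for the five parameters of an ellipse.

From \cite{ADK} we keep the plan for turning this observation into a
proof: linearize at a well-chosen ellipse, and read the conditions
obtained as bounds on Fourier coefficients in the Lazutkin parameter. The
main difficulty is the error of the linearization. In
\cite[Theorem 3]{ADK} it is $O(q^8\|\bfn\|_{C^1}^2)$, provided
$q^8\|\bfn\|_{C^1}$ is small, and it is obtained by following the
perturbed orbit one reflection at a time. Small and large $q$ must then
be treated separately, and balancing the two ranges costs $39$
derivatives. Our proof has three steps.

\smallskip\noindent\textbf{Step 1} (Section~\ref{s:action}). If $u$ is
the difference of the two support functions, the error is
$O(q^{-2}\|u\|_{H^3}^2)$ for \emph{every} $q\ge3$. This is the new point.
It holds because the action is linear in the support function, and is
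concave in the directions of the chords once one of them is fixed.

\smallskip\noindent\textbf{Step 2} (Sections~\ref{s:ellipse}
and~\ref{s:selection}). Step 1 controls the Fourier coefficients of $u$
of order at least $3$. An explicit choice of the ellipse controls the
other five.

\smallskip\noindent\textbf{Step 3} (Section~\ref{s:proof}). For a table
$\eps$-close to the disk, Parseval's identity and the inequality
$\|u\|_{H^3}^2\le\|u\|_{L^2}\|u\|_{H^6}$ give
$\|u\|_{L^2}\le C\eps\|u\|_{L^2}$. Hence $u=0$.

\smallskip
Thus we need no frequency cutoff, no normal form for the billiard map, no
adapted basis of $L^2$, no changes of tubular coordinates and no
minimization over ellipses.

\begin{remark}
Several ingredients come from earlier work. The action \eqref{e:action}
is built from the generating function of Bialy and Mironov
\cite{BM1,BM2}. It was used perturbatively in \cite{KKZ}, and in
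\cite{BBS} a table is compared with the disk by evaluating its action on
the orbits of the disk. Estimates uniform in $q$ for nearly circular
tables appear in \cite{HZ}. The invariant density in
Lemma~\ref{l:ellipse} is classical, and is given in this form in
\cite{Bi2}. The approximating ellipse of Lemma~\ref{l:selection} is the
one considered in \cite{BT}. Fixing the ellipse by five moment conditions
and concluding by Fourier interpolation is also the approach of Huang
\cite{Hu}, who reaches $C^6$ regularity for noncircular ellipses and
rotation numbers bounded away from zero.
\end{remark}

\noindent\textbf{Conventions.} A table is \emph{$\eps$-round} if
$\|h-1\|_{C^6}\le\eps$. Throughout, $q\ge3$, and $\eps$ is smaller than a
suitable absolute constant. The constants $C$, and those implied by
$O(\cdot)$, are absolute; in particular they do not depend on $q$ or
$\eps$. For a $2\pi$-periodic function $v=\sum\hat v_n\ex^{int}$ we put
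$\|v\|_r^2=\sum(1+n^2)^r|\hat v_n|^2$. Recall that
\[
\gamma=(h+ih')\ex^{it},\qquad \gamma'=i\rho\,\ex^{it},
\]
where $\rho=h+h''$ is the radius of curvature. Recall also that the
ellipse $\langle Bz,z\rangle=1$, with $B$ symmetric and positive
definite, has support function
$\langle B^{-1}\ex^{it},\ex^{it}\rangle^{1/2}$. So the squared support
functions of ellipses centered at the origin are exactly the positive
functions in the span of $1,\cos2t,\sin2t$.

\section{Concavity of the action and a necessary condition for rational
integrability}\label{s:action}

A \emph{configuration} is an increasing sequence $\ph=(\ph_k)_{k\in\Z}$
with $\ph_{k+q}=\ph_k+2\pi$. We regard it as a point of $\R^q$, write
$\partial_k=\partial/\partial\ph_k$, and take all sums in $k$ over one
period. Put
\[
\psi_k=\frac{\ph_{k+1}+\ph_k}2,\qquad
\dt_k=\frac{\ph_{k+1}-\ph_k}2,
\]
and $I_k=[\psi_{k-1},\psi_k]=[\ph_k-\dt_{k-1},\ph_k+\dt_k]$. Then
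$\sum\dt_k=\pi$ and $\sum|I_k|=2\pi$. By \eqref{e:lift}, a periodic orbit
$(\psi_k,\dt_k)$ of rotation number $1/q$ arises in this way from the
configuration $\ph_k=\psi_k-\dt_k$. We call such a configuration a
\emph{$q$-orbit}.

For a $2\pi$-periodic function $v\in C^3$ define the \emph{action}
\begin{equation}\label{e:action}
A_v(\ph)=2\sum_k v(\psi_k)\sin\dt_k .
\end{equation}
It is linear in $v$, and differentiation gives
\begin{equation}\label{e:grad}
\begin{split}
\partial_kA_v
&=\Big[v'(t)\sin(t-\ph_k)-v(t)\cos(t-\ph_k)\Big]_{t=\psi_{k-1}}^{t=\psi_k}\\
&=\int_{I_k}(v+v'')(t)\sin(t-\ph_k)\,dt .
\end{split}
\end{equation}

\begin{lemma}\label{l:critical}
The $q$-orbits of a table with support function $h$ are critical points
of $A_h$. As $\ph$ ranges over the orbits on a $q$-curve, $A_h(\ph)$ is
constant and $\ph_0$ takes every real value.
\end{lemma}

\begin{proof}
The chord
\[
\gamma(\psi_k)-\gamma(\psi_{k-1})
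=i\ex^{i\ph_k}\int_{I_k}\rho(t)\,\ex^{i(t-\ph_k)}dt
\]
has direction $i\ex^{i\ph_k}$. So the integral is real, and
$\partial_kA_h=0$ by \eqref{e:grad}. The orbits on a $q$-curve form a
Lipschitz path of critical points, parametrized by $\psi_0\in\R$, so
$A_h$ is constant on them. Finally, $\ph_0=\psi_0-\dt(\psi_0)$, where
$\dt(\cdot)$ is continuous and bounded.
\end{proof}

Call a configuration \emph{nearly regular} if, for all $k$,
\[
\frac3q\le\dt_k\le\frac4q,\qquad |\dt_k-\dt_{k-1}|\le\frac1{q^2}.
\]
These configurations form a convex set. Since $4/q<\pi/2$ and
$\sin(3/q)\ge(3/q)\sin1$, they satisfy
\begin{equation}\label{e:sine}
\frac5{2q}\le\sin\dt_k\le\frac4q .
\end{equation}

\begin{lemma}\label{l:regular}
Every $q$-orbit of an $\eps$-round table is nearly regular.
\end{lemma}

\begin{proof}
We have $\int_{I_k}\rho(t)\sin(t-\ph_k)\,dt=0$. Split the integral at
$\ph_k$ and apply the mean value theorem to both parts. This gives
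$a,b\in I_k$ with
\[
\rho(a)\sin^2(\dt_{k-1}/2)=\rho(b)\sin^2(\dt_k/2).
\]
Let $\ell(\dt)=\log\sin(\dt/2)$, an increasing function on $(0,\pi)$.
Since $(\log\rho)'=O(\eps)$,
\begin{equation}\label{e:log}
|\ell(\dt_k)-\ell(\dt_{k-1})|\le C\eps|I_k| .
\end{equation}
Summing, we see that any two of the numbers $\ell(\dt_k)$ differ by
$O(\eps)$. As $\min\dt_k\le\pi/q\le\max\dt_k$, we get
$\ell(\dt_k)=\ell(\pi/q)+O(\eps)$, and so
$\dt_k=(1+O(\eps))\pi/q\in[3/q,4/q]$. On this interval $\ell'\ge q/C$,
and $|I_k|\le8/q$. Hence \eqref{e:log} gives
$|\dt_k-\dt_{k-1}|\le C\eps q^{-2}\le q^{-2}$.
\end{proof}

For a $q$-periodic sequence $\xi$ we write $|\xi|=\max_k|\xi_k|$.

\begin{lemma}\label{l:derivatives}
At every nearly regular configuration:
\begin{enumerate}
\item[(a)] $\sum_k|\partial_kA_v|\le Cq^{-2}\|v\|_3$ for all $v\in C^3$;
\item[(b)] $d^2A_h(\xi,\xi)\le-\frac12q^{-2}|\xi|^2$ if $\xi_0=0$ and $h$
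is the support function of an $\eps$-round table.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w=v+v''$. By \eqref{e:grad},
\[
\partial_kA_v=w(\ph_k)(\cos\dt_{k-1}-\cos\dt_k)
+\int_{I_k}\big(w(t)-w(\ph_k)\big)\sin(t-\ph_k)\,dt .
\]
In absolute value, the first term is at most $4q^{-3}\max|w|$ and the
second is at most $32q^{-2}\int_{I_k}|w'|$. Now sum over $k$ and use
$\max|w|+\int_0^{2\pi}|w'|\le C\|w\|_1\le C\|v\|_3$.

(b) By \eqref{e:grad}, the only nonzero off-diagonal entries of the
Hessian are those with cyclically adjacent indices:
\[
b_k=\partial_{k+1}\partial_kA_h=\tfrac12\rho(\psi_k)\sin\dt_k .
\]
By \eqref{e:sine}, $b_k\ge1/q$. Shifting all the $\ph_j$ by the same
amount in \eqref{e:action} shows that $\sum_j\partial_jA_h=A_{h'}$. So
the $k$-th row of the Hessian has sum $\partial_kA_{h'}$, and therefore
\[
d^2A_h(\xi,\xi)=-\sum_kb_k(\xi_{k+1}-\xi_k)^2
+\sum_k(\partial_kA_{h'})\,\xi_k^2 .
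\]
Since $\xi_0=0$, the Cauchy--Schwarz inequality gives
$|\xi|^2\le q\sum(\xi_{k+1}-\xi_k)^2$. Thus the first term is at most
$-q^{-2}|\xi|^2$. By (a) with $v=h'$, the second is at most
$C\eps q^{-2}|\xi|^2$.
\end{proof}

\begin{theorem}\label{t:quadratic}
Suppose that two $\eps$-round tables, with support functions $g$ and
$h=g+u$, each have a $q$-curve. Let $L_g$ and $L_h$ be the constant
values of $A_g$ and $A_h$ on the respective curves. Then every orbit
$\ph$ on the $q$-curve of the first table satisfies
\[
0\le L_h-L_g-A_u(\ph)\le Cq^{-2}\|u\|_3^2 .
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{l:critical}, the $q$-curve of the second table carries an
orbit $\ph+\xi$ with $\xi_0=0$. Let $F(s)=A_h(\ph+s\xi)$ for
$0\le s\le1$. We have $A_h=A_g+A_u$, the point $\ph$ is critical for
$A_g$, and $\ph+\xi$ is critical for $A_h$. Hence
\begin{gather*}
F(1)-F(0)=L_h-L_g-A_u(\ph),\\
F'(0)=\sum_k\xi_k\,\partial_kA_u(\ph),\qquad F'(1)=0 .
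\end{gather*}
By Lemma~\ref{l:regular} and convexity, all the configurations
$\ph+s\xi$ are nearly regular. Lemma~\ref{l:derivatives} then gives
$F''\le-\frac12q^{-2}|\xi|^2$ and
\[
\tfrac12q^{-2}|\xi|^2\le F'(0)\le Cq^{-2}\|u\|_3\,|\xi| .
\]
So $|\xi|\le C\|u\|_3$, and $F'(0)\le Cq^{-2}\|u\|_3^2$. Since $F'$
decreases from $F'(0)$ to $0$, we have $0\le F(1)-F(0)\le F'(0)$.
\end{proof}

\section{Elliptic billiards and Fourier coefficients in the Lazutkin
parameter}\label{s:ellipse}

In this section $\cE$ is an $\eps$-round ellipse centered at the origin,
with support function $g$. Put
\[
x(t)=\kappa\int_0^t\frac{ds}{g(s)},
\]
where $\kappa=1+O(\eps)$ is chosen so that $x(2\pi)=2\pi$. This is the
Lazutkin parameter of $\cE$, although we only need the formula.

\begin{lemma}\label{l:ellipse}
For each $q\ge3$, the ellipse $\cE$ has a $q$-curve on which
$\sin\dt=Jg(\psi)$, with a constant $J\ge2/q$. There is a diffeomorphism
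$\theta$ of $\R$, with $\theta(t+2\pi)=\theta(t)+2\pi$, such that
$\theta(\psi^+)=\theta(\psi)+2\pi/q$ on this curve and
\begin{equation}\label{e:theta}
|\theta'/x'-1|+|\theta-x|\le C\eps q^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $\cE$ as $\langle Bz,z\rangle=1$, so that
$B\gamma(t)=\ex^{it}/g(t)$. The endpoints $z,z^+$ of a chord satisfy
$\langle Bz+Bz^+,z^+-z\rangle=0$. This says that
$\sin\dt/g(\psi)=\sin\dt^+/g(\psi^+)$, which is Joachimsthal's first
integral. Let $J$ be its value on some $q$-orbit. By
Lemma~\ref{l:regular} and \eqref{e:sine},
\begin{equation}\label{e:J}
2/q\le J\le5/q,\qquad J\max g\le(1+C\eps)\sin(4/3)<0.98 .
\end{equation}
So the level set $\sin\dt=Jg(\psi)$ has two components, the graphs of
$\dt(\psi)=\arcsin(Jg(\psi))$ and of $\pi-\dt(\psi)$. The first contains
our $q$-orbit and is therefore invariant.

For a chord on this graph let $\ph=\psi+\dt(\psi)=\psi^+-\dt(\psi^+)$,
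and consider
\[
G(t,\ph)=\sin^2(t-\ph)-J^2g(t)^2 .
\]
As a function of $t$ it has the form $a+b\cos(2t-c)$. It is negative at
$t=\ph$, and it vanishes at $\psi$ and $\psi^+$, where
$0<\psi^+-\psi<\pi$. Hence its derivatives at these two zeros are
opposite and nonzero, say $-\sigma$ and $\sigma$. Differentiating
$G(\psi,\ph)=G(\psi^+,\ph)=0$ along the graph, we obtain
\[
\frac{d\psi}{\sin2\dt(\psi)}=\frac{d\ph}{\sigma}
=\frac{d\psi^+}{\sin2\dt(\psi^+)} .
\]
Let $\theta(t)$ be the multiple of $\int_0^tds/\sin2\dt(s)$ with
$\theta(2\pi)=2\pi$. Then $\theta(\psi^+)-\theta(\psi)$ is constant on
the graph. The constant is $2\pi/q$, because the graph contains a
$q$-orbit. In particular the graph is a $q$-curve.

Finally, $\theta'/x'$ is a constant multiple of $(1-J^2g^2)^{-1/2}$. By
\eqref{e:J} and $g=1+O(\eps)$, the ratio of any two of its values is
$1+O(\eps q^{-2})$. One of these values is $1$ by Rolle's theorem, since
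$\theta-x$ vanishes at $0$ and $2\pi$. This bounds the first term in
\eqref{e:theta}. Integration over one period bounds the second.
\end{proof}

For a real $2\pi$-periodic function $u$ and $n\in\Z$, let
\[
c_n(u)=\int_0^{2\pi}u(t)\,\ex^{-inx(t)}dt .
\]
Up to the factor $2\pi$, these are the Fourier coefficients of $u/x'$ as
a function of $x$. Since $x'=1+O(\eps)$, Parseval's identity gives
\begin{equation}\label{e:parseval}
\sum_{n\in\Z}|c_n(u)|^2=2\pi\int_0^{2\pi}\frac{u^2}{x'}\,dt\ge\|u\|_0^2 .
\end{equation}

\begin{corollary}\label{c:high}
If an $\eps$-round table with support function $h=g+u$ has a $q$-curve,
then $|c_{\pm q}(u)|\le C\eps\|u\|_0/q$.
\end{corollary}

\begin{proof}
The orbits of Lemma~\ref{l:ellipse} are given by
$\psi_k=\theta^{-1}(\tau+2\pi k/q)$, $\tau\in\R$. On them $A_u$ equals
\[
D(\tau)=2J\sum_k(gu)\big(\theta^{-1}(\tau+2\pi k/q)\big).
\]
Changing variables in each of the $q$ terms and using $g=\kappa/x'$, we
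find
\[
\int_0^{2\pi}D(\tau)\,\ex^{-iq\tau}d\tau
=2qJ\kappa\int_0^{2\pi}u\,\frac{\theta'}{x'}\,\ex^{-iq\theta}dt .
\]
By Theorem~\ref{t:quadratic}, $D$ differs from a constant by
$O(q^{-2}\|u\|_3^2)$, so the left side is $O(q^{-2}\|u\|_3^2)$. On the
right side $2qJ\kappa\ge1$, and \eqref{e:theta} gives
$(\theta'/x')\,\ex^{-iq\theta}=\ex^{-iqx}+O(\eps/q)$. Therefore
\[
|c_q(u)|\le C\eps q^{-1}\|u\|_0+Cq^{-2}\|u\|_3^2 .
\]
By the Cauchy--Schwarz inequality,
$\|u\|_3^2\le\|u\|_0\|u\|_6\le C\eps\|u\|_0$. This proves the bound for
$c_q(u)$, and $c_{-q}(u)$ is its complex conjugate.
\end{proof}

\section{Selection of the ellipse}\label{s:selection}

\begin{lemma}\label{l:selection}
Let $\Om$ be $\eps$-round. After a translation of $\Om$, there is an
ellipse $\cE$ centered at the origin such that $\Om$ and $\cE$ are
$C\eps$-round and the difference $u=h-g$ of their support functions
satisfies
\[
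|c_n(u)|\le C\eps\|u\|_0\qquad\text{for }|n|\le2 .
\]
\end{lemma}

\begin{proof}
A translation adds to $h$ an arbitrary combination of $\cos t$ and
$\sin t$. We use it to remove the coefficients $\hat h_{\pm1}$, which are
$O(\eps)$. Let $Q$ be the $L^2$-orthogonal projection of $h^2$ onto the
span of $1,\cos2t,\sin2t$. Then $\|Q-1\|_{C^6}=O(\eps)$, so $g=\sqrt Q$
is the support function of a $C\eps$-round ellipse centered at the
origin.

Since $g$ is $\pi$-periodic, $\hat u_{\pm1}=0$. Moreover,
\[
2u=(h^2-Q)+(2-h-g)\,u ,
\]
where $h^2-Q$ has no harmonics of order $0$ or $\pm2$, and
$2-h-g=O(\eps)$. Hence $|\hat u_n|\le C\eps\|u\|_0$ for $|n|\le2$. As
$x(t)=t+O(\eps)$, for these $n$ we have
$c_n(u)=2\pi\hat u_n+O(\eps\|u\|_0)$.
\end{proof}

\section{Proof of the Main Theorem}\label{s:proof}

We first prove the result in terms of support functions.

\begin{lemma}\label{l:round}
There is $\eps_*>0$ such that every $\eps_*$-round table having a
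$q$-curve for each $q\ge3$ is an ellipse.
\end{lemma}

\begin{proof}
Let the table be $\eps$-round, and take $\cE$ and $u$ from
Lemma~\ref{l:selection}. That lemma and Corollary~\ref{c:high}, the
latter applied with $C\eps$ in place of $\eps$, give
\[
|c_n(u)|\le\frac{C\eps}{1+|n|}\,\|u\|_0\qquad\text{for all }n\in\Z .
\]
By \eqref{e:parseval}, $\|u\|_0\le C\eps\|u\|_0$. If $C\eps<1$, then
$u=0$, so the translated table is bounded by $\cE$.
\end{proof}

It remains to pass from $\bfn$ to $h$. The following statement contains
the Main Theorem and the variant mentioned in Section~\ref{s:result}.

\begin{theorem}\label{t:main}
There are $e_0,\eps_0>0$, and for every $K>0$ there is $\eps_K>0$, with
the following property. Let $0\le e\le e_0$, and let $\cE_e+\bfn$ bound a
rationally integrable table. Suppose that either
\begin{enumerate}
\item[(i)] $\|\bfn\|_{C^6}\le\eps_0$, or
\item[(ii)] $\|\bfn\|_{C^7}\le K$ and $\|\bfn\|_{C^0}\le\eps_K$.
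\end{enumerate}
Then $\cE_e+\bfn$ is an ellipse.
\end{theorem}

\begin{proof}
Center $\cE_e$ at the origin and dilate the plane by $2\pi$. Let
$s\in\R/2\pi\Z$ be the arc length of the dilated ellipse, measured from
the positive real axis. It gives a parametrization $z(s)$ of the boundary
of the dilated table, and $z(s)\to\ex^{is}$ in $C^6$ as $e$ and
$\|\bfn\|_{C^6}$ tend to $0$. The normal angle $t(s)=\arg(-iz'(s))$ and
its inverse then tend to the identity in $C^5$. Hence
\[
h(t)+ih'(t)=\ex^{-it}z(s(t))\longrightarrow1\quad\text{in }C^5,
\]
that is, $h\to1$ in $C^6$. So for small $e_0$ and $\eps_0$, condition (i)
makes the dilated table $\eps_*$-round, and Lemma~\ref{l:round} applies.

For small $\eps_K$, condition (ii) implies (i) by the standard
interpolation inequality
$\|\bfn\|_{C^6}\le C\|\bfn\|_{C^0}^{1/7}\|\bfn\|_{C^7}^{6/7}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADK} A.~Avila, J.~De Simoi, and V.~Kaloshin.
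An integrable deformation of an ellipse of small eccentricity is an
ellipse. \emph{Ann. of Math. (2)}, 184:527--558, 2016. arXiv:1412.2853.

\bibitem{BBS} S.~Baranzini, M.~Bialy, and A.~Sorrentino.
Isoperimetric-type inequalities for Mather's $\beta$-function of convex
billiards. arXiv:2509.06915, 2025.

\bibitem{Bi} M.~Bialy.
Convex billiards and a theorem by E.~Hopf.
\emph{Math. Z.}, 214:147--154, 1993.

\bibitem{Bi2} M.~Bialy.
Mather $\beta$-function for ellipses and rigidity.
\emph{Entropy}, 24(11):1600, 2022.

\bibitem{BM1} M.~Bialy and A.~E. Mironov.
Angular billiard and algebraic Birkhoff conjecture.
\emph{Adv. Math.}, 313:102--126, 2017.

\bibitem{BM2} M.~Bialy and A.~E. Mironov.
The Birkhoff--Poritsky conjecture for centrally-symmetric billiard
tables. \emph{Ann. of Math. (2)}, 196:389--413, 2022.

\bibitem{BT} M.~Bialy and D.~Tsodikovich.
Locally maximising orbits for the non-standard generating function of
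convex billiards and applications. \emph{Nonlinearity}, 36(3), 2023.
arXiv:2203.15552.

\bibitem{FT} C.~Fierobe and D.~Tsodikovich.
Rigidity of the Suris' potential in the Frenkel--Kontorova model.
arXiv:2601.15058, 2026.

\bibitem{HZ} H.~Hezari and S.~Zelditch.
One can hear the shape of ellipses of small eccentricity.
\emph{Ann. of Math. (2)}, 196:1083--1134, 2022.

\bibitem{Hu} G.~Huang.
Interior caustics and rigidity near noncircular ellipses.
arXiv:2610.24848, 2026.

\bibitem{HKS} G.~Huang, V.~Kaloshin, and A.~Sorrentino.
Nearly circular domains which are integrable close to the boundary are
ellipses. \emph{Geom. Funct. Anal.}, 28:334--392, 2018.

\bibitem{KKZ} V.~Kaloshin, C.~E. Koudjinan, and K.~Zhang.
Birkhoff conjecture for nearly centrally symmetric domains.
\emph{Geom. Funct. Anal.}, 34:1973--2007, 2024.

\bibitem{KS} V.~Kaloshin and A.~Sorrentino.
On the local Birkhoff conjecture for convex billiards.
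\emph{Ann. of Math. (2)}, 188:315--380, 2018.

\bibitem{Ko} I.~Koval.
Local strong Birkhoff conjecture and local spectral rigidity of almost
every ellipse. arXiv:2111.12171, 2021.

\bibitem{OA} OpenAI.
Rigidity of smooth billiards with a continuous caustic collar.
Preprint, \texttt{github.com/openai/math}, September 2026.

\bibitem{Po} H.~Poritsky.
The billiard ball problem on a table with a convex boundary---an
illustrative dynamical problem.
\emph{Ann. of Math. (2)}, 51:446--470, 1950.

\bibitem{RR} R.~Ram\'irez-Ros.
Break-up of resonant invariant curves in billiards and dual billiards
associated to perturbed circular tables.
\emph{Phys. D}, 214:78--87, 2006.

\bibitem{Si} K.~F. Siburg.
\emph{The principle of least action in geometry and dynamics}.
Lecture Notes in Math. 1844, Springer, 2004.

\bibitem{Ta} S.~Tabachnikov.
\emph{Geometry and billiards}.
Student Math. Library 30, Amer. Math. Soc., 2005.

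\bibitem{Ts} D.~Tsodikovich.
Local rigidity for symplectic billiards.
\emph{J. Geom. Anal.}, 35:306, 2025.

\end{thebibliography}

\end{document}
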